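\documentclass[a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\mt}{\mathcal}
\newcommand{\op}{\operatorname}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hGm}{\widehat{\mathbb G}_m}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\newtheorem{question}{Question}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}

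\begin{document}
\title[The abelian Franchetta conjecture in every characteristic]{The abelian Franchetta conjecture in every characteristic, for every polarization and every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard group of the universal abelian variety of dimension $g\geq 2$, modulo the Picard group of the base, for any polarization type and any level, in any characteristic. The characteristic may divide both the level and the degree of the polarization. For principal polarizations and invertible level we obtain the result over an arbitrary connected base scheme. This extends a theorem proved by Fringuelli and Pirisi for principal polarizations over $\bb C$ and $g\geq 4$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Franchetta conjecture predicts that the generic curve of genus $g$ carries no line bundles besides the powers of the canonical one. Over $\bb C$ it is a theorem of Arbarello and Cornalba \cite{AC87} and, in its strong form, of Mestrano \cite{Me87} and Kouvidakis \cite{Ko91}. Schr\"oer \cite{Sc03} removed the assumption on the characteristic.

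Fringuelli and Pirisi \cite{FP} studied the analogous problem for abelian varieties. Let $\ms A_{g,n}$ be the stack over $\bb Z[1/n,\zeta_n]$ of principally polarized abelian varieties of dimension $g$ with a symplectic level $n$-structure, and let $(\ms X_{g,n},\Lambda)$ be the universal family. There are two evident sources of line bundles on it:
\begin{itemize}
\item[-] the level structure, which gives a group $(\bb Z/n\bb Z)^{2g}$ of torsion line bundles;
\item[-] the Poincar\'e bundle, whose pull-back $\mt L_\Lambda$ along $(\op{id},\Lambda)$ induces the polarization $2\Lambda$.
\end{itemize}
Their \emph{abelian Franchetta conjecture} asserts that these generate all the line bundles, modulo those coming from the base, except that for even $n$ one must replace $\mt L_\Lambda$ with a line bundle inducing $\Lambda$. They prove it over $\bb C$ for $g\geq 4$, and also for $g=2,3$ if $n=1$ or $n$ is even. The proof depends on two results over the complex numbers: the computation of the Mordell--Weil group of $\ms X_{g,n}$ by Shioda \cite{Sh72} and Silverberg \cite{Si85} (see Mok and To \cite{MT93} for more general Kuga families), and Putman's work \cite{Pu12} on the divisibility of the Hodge bundle. Two problems are left open in \cite{FP}.

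\begin{question}
Does the statement hold for $g=2,3$ and odd $n>1$?
\end{question}

\begin{question}
Does it hold in positive characteristic?
\end{question}

For the second question a negative answer is suggested in \cite{FP}. The reason is Shioda's discovery that the universal elliptic curve of level $4$ has sections of infinite order in characteristic $p\equiv 3\pmod 4$, see \cite{Sh73,Sh75}. We show that this does not happen in any higher dimension, and that both answers are positive.

\begin{theoremalpha}\label{thmA}
Let $g\geq 2$ and $n\geq 1$, and let $S$ be any non-empty connected scheme over $\bb Z[1/n,\zeta_n]$. Then
$$
\Pic(\ms X_{g,n}\times S)/\Pic(\ms A_{g,n}\times S)=
\begin{cases}
(\bb Z/n\bb Z)^{2g}\oplus\bb Z[\Theta] & \text{if $n$ is even,}\\
(\bb Z/n\bb Z)^{2g}\oplus\bb Z[\mt L_\Lambda] & \text{if $n$ is odd,}
\end{cases}
$$
where $\Theta$ is a symmetric line bundle inducing $\Lambda$.
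\end{theoremalpha}

Over a field we can drop the two remaining hypotheses, that the polarization is principal and that the level is invertible. Let $k$ be algebraically closed of characteristic $p\geq 0$. Write $n'$ for the prime-to-$p$ part of $n$ (so $n'=n$ if $p=0$) and put
$$G_n=(\bb Z/n\bb Z)^g\oplus(\bb Z/n'\bb Z)^g.$$
This is the group of geometric $n$-torsion points of an ordinary abelian variety. For every polarization type $\delta=(d_1,\dots,d_g)$, normalized so that $1=d_1\mid d_2\mid\dots\mid d_g$, there is a normal irreducible moduli stack $\ms A_{\delta,n}$ over $k$ of abelian varieties of type $\delta$ with full level $n$-structure, with universal family $(\ms X_{\delta,n},\Lambda)$; see Section \ref{sec1}. If $\delta=(1,\dots,1)$, it is $\ms A_{g,n}\otimes k$ when $p\nmid n$, and its ordinary locus is an Igusa variety when $p\mid n$. Our main result is the following.

\begin{theoremalpha}\label{thmB}
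Let $g\geq 2$, and let $p$, $\delta$ and $n$ be arbitrary. For every non-empty open substack $\ms U\subseteq\ms A_{\delta,n}$ we have
$$
\Pic(\ms X_{\delta,n}|_{\ms U})/\Pic(\ms U)=
\begin{cases}
G_n\oplus\bb Z[\Theta] & \text{if $nd_2$ is even,}\\
G_n\oplus\bb Z[\mt L_\Lambda] & \text{if $nd_2$ is odd,}
\end{cases}
$$
where $G_n$ comes from the level structure and $\Theta$ is a symmetric line bundle inducing $\Lambda$.
\end{theoremalpha}

\begin{coralpha}[Abelian Franchetta conjecture]\label{corC}
Let $g\geq 2$. The group of rational sections of the relative Picard sheaf of $\ms X_{\delta,n}\to\ms A_{\delta,n}$ is the group in Theorem \ref{thmB}. If $n'\geq 3$, so that there is a generic fiber $X$ over the function field $K$ of $\ms A_{\delta,n}$, then this group is $\Pic(X)$. Moreover, every point of $X$ defined over the full division field $K(X(\overline K)_{\tors})$ is a torsion point.
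\end{coralpha}

By Shioda's example, the hypothesis $g\geq 2$ cannot be removed from Theorem \ref{thmA} or from the last assertion of Corollary \ref{corC}.

\smallskip
We outline the proof of Theorem \ref{thmB}. As in \cite{FP}, we compute the kernel and the image of the last map in the exact sequence
\begin{equation}\label{seq}
0\longrightarrow \ms X^\vee(\ms U)\longrightarrow\Pic(\ms X)/\Pic(\ms U)\xrightarrow{\ \mt L\mapsto\phi_{\mt L}\ }\Hom_{\ms U}(\ms X,\ms X^\vee),
\end{equation}
which exists for any abelian scheme $\ms X\to\ms U$. Here $\phi_{\mt L}(a)=t_a^*\mt L\otimes\mt L^{-1}$.

The main point is that all sections are torsion. When $p$ divides $n$ the moduli space has bad reduction, so the usual comparison with characteristic zero is not available. We argue locally instead, at a point $E_0^g$ with $E_0$ an ordinary elliptic curve over $\Fp$. Infinitely many Hecke translates of the locus of products of elliptic curves pass through this point. Along each of them a section is a sum of $g$ terms, each depending on only one of the curves. For $g\geq 2$ these conditions force the section to be a homomorphism in Serre--Tate coordinates, and of a special form which makes it infinitely $p$-divisible. The Lang--N\'eron theorem then shows that it is torsion. Characteristic zero follows by reduction modulo $p$, so we use neither \cite{Si85} nor \cite{Pu12}. Exploiting the stabilizer of such a point is an idea from Chai's work on Hecke orbits \cite{Ch95,CO09}, and the substitution of powers of Frobenius in Lemma \ref{dense} is a variant of a device in \cite{Ch08}.

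The image in \eqref{seq} is bounded by means of one totally degenerate abelian variety. Following \cite{FP}, we describe symmetric line bundles by quadratic forms on the $2$-torsion. We use the version of Poonen and Rains \cite{PR11}, which includes characteristic $2$, and we adapt their criteria for the existence of such forms. The related problem of representing a polarization by a line bundle on a torsor is studied by Laga \cite{La25}.

\smallskip
Section \ref{sec1} introduces the moduli stacks and their local coordinates. Section \ref{sec2} computes the Mordell--Weil group, and Section \ref{sec3} the last term of \eqref{seq}. In Section \ref{sec4} we decide when $\Theta$ exists and prove Theorem \ref{thmB} and Corollary \ref{corC}. Theorem \ref{thmA} is deduced in Section \ref{sec5}.

Throughout, $g\geq 2$ and $k$ is an algebraically closed field of characteristic $p\geq 0$. In characteristic zero every abelian variety is called ordinary.

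\section{The universal abelian variety $\ms X_{\delta,n}\to\ms A_{\delta,n}$.}\label{sec1}

In this section we define our stacks and describe their completed local rings. We refer to \cite[Ch.~6, 7]{MFK} and \cite[Ch.~I]{FC90} for generalities on abelian schemes.

For an abelian scheme $\ms X$ over an algebraic stack $\ms U$ we write $P(\ms U)=\Pic(\ms X)/\Pic(\ms U)$. This is the group of line bundles rigidified along the zero section, and also the group of sections of the relative Picard space, which is separated. Hence restriction to a dense open substack is injective on $P(\ms U)$ if $\ms U$ is reduced. It is bijective if $\ms U$ is smooth over $k$, because line bundles extend from open substacks of the smooth stack $\ms X$. In particular, over a smooth base, rational sections of $\ms X^\vee$ and of $\ms X=\ms X^{\vee\vee}$ are defined everywhere. We also recall the rigidity lemma: two homomorphisms of abelian schemes over a connected base are equal if they agree on one fiber.

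\begin{Def}
Let $d_1\mid\dots\mid d_g$ be positive integers. An ordinary polarized abelian variety $(A,\lambda)$ has \emph{type} $\delta=(d_1,\dots,d_g)$ if $\ker\lambda$ is geometrically isomorphic to $\prod_i(\bb Z/d_i\bb Z\times\mu_{d_i})$.
\end{Def}

The following is classical for $p=0$.

\begin{Teo}[Norman--Oort \cite{NO80}, de Jong \cite{dJ93}]\label{components}
The ordinary locus is open and dense in the moduli stack of polarized abelian varieties of dimension $g$ over $k$. Inside the ordinary locus, the points of a given type form an open, closed and irreducible subset.
\end{Teo}

Let $\ms B_1$ be the ordinary locus of type $\delta$, with its reduced structure. The universal polarization on $\ms B_1$ is divisible by $d_1$, so nothing is lost by assuming $d_1=1$, as we do from now on. The universal family over any stack mapping to the moduli stack is denoted by $(\ms X,\Lambda)$.

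\begin{Def}
A \emph{level $n$-structure} on an ordinary abelian scheme $A\to S$ over $k$ is a homomorphism $G_n\to A^\vee(S)$ which maps $G_n$ isomorphically onto $A^\vee[n](\bar s)$ for every geometric point $\bar s$ of $S$.
\end{Def}

For $p\nmid n$ this amounts, by the Weil pairing, to a trivialization of $A[n]$. Let $\ms I_n\to\ms B_1$ be the stack of level $n$-structures. It maps to the stack $\ms J_n$ of isomorphisms from $G_n$ to the maximal \'etale quotient $\ms X^\vee[n]^{\et}$, which is an $\op{Aut}(G_n)$-torsor over $\ms B_1$. The map $\ms I_n\to\ms J_n$ is a torsor under the infinitesimal group scheme $\Hom(G_n,\ms X^\vee[n]^0)$, so it is finite, surjective and radicial. Thus $\op{Aut}(G_n)$ permutes the connected components of $\ms I_n$ transitively.

\begin{Def}
Let $\ms B_n$ be a connected component of $\ms I_n$, with its reduced structure, and let $\ms Y_n$ be the corresponding component of $\ms J_n$. We define $\ms A_{\delta,n}$ as the normalization, in $\ms B_n$, of the closure of $\ms B_1$ in the stack of all polarized abelian varieties.
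\end{Def}

We will see in Lemma \ref{smooth} that $\ms B_n$ is smooth, so it is the ordinary locus of $\ms A_{\delta,n}$. The covering $\ms Y_n\to\ms B_1$ is finite, \'etale and Galois. If $n'\geq 3$, all these stacks of level $n$ are varieties. If $n\mid N$, there is a finite surjective map $\ms B_N\to\ms B_n$. If $\delta=(1,\dots,1)$ and $p\nmid n$, then $\ms A_{\delta,n}\cong\ms A_{g,n}\otimes k$, since the latter is smooth and irreducible \cite[IV.5.10]{FC90}.

The same linear algebra will describe deformations and degenerations. Let $V=\bb Q^g$, with basis $e_i$ and dual basis $e_i^*$, and set
$$e_i'=e_i/d_i,\qquad L=\bigoplus_i\bb Ze_i\ \subseteq\ L'=\bigoplus_i\bb Ze_i'.$$
Let $\Sigma$ be the lattice of symmetric bilinear forms $b$ on $V$ with $b(L,L')\subseteq\bb Z$. It has the basis
$$\beta_{ii}=d_i\,e_i^*\otimes e_i^*,\qquad \beta_{ij}=d_j\,(e_i^*\otimes e_j^*+e_j^*\otimes e_i^*)\quad(i<j),$$
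and $b=\sum_{i\leq j}b(e_i,e_j')\beta_{ij}$ for all $b\in\Sigma$.

Suppose that $p>0$. We need Serre--Tate theory in the following form.

\begin{Teo}[{\cite[\S2]{Ka81}}]\label{ST}
Let $A_0$ be an ordinary abelian variety over $k$, and let $T=T_pA_0(k)$ and $T'=T_pA_0^\vee(k)$. Let $(R,\mathfrak m)$ be a complete noetherian local $k$-algebra with residue field $k$.
\begin{enumerate}
\item Formal deformations $A$ of $A_0$ over $R$ correspond bijectively to $\bb Z_p$-bilinear maps $q_A:T\times T'\to1+\mathfrak m$. The dual $A^\vee$ corresponds to the transposed map.
\item A homomorphism $\psi_0:A_0\to A_0'$ of ordinary abelian varieties lifts to the deformations $A$, $A'$ if and only if $q_{A'}(\psi_0x,y)=q_A(x,\psi_0^\vee y)$ for all $x,y$.
\item The formal group of $A$ is functorially identified with $\Hom(T',\hGm)$. If $x=(x_i)_i\in T$ and $\tilde x_i\in A(R)$ is any lift of $x_i\in A_0[p^i](k)$, then $q_A(x,\cdot)=\lim_ip^i\tilde x_i$.
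\end{enumerate}
\end{Teo}

In (3) the points $p\tilde x_{i+1}-\tilde x_i$ lie in the formal group, whose points over $R/\mathfrak m^r$ are killed by a power of $p$ depending only on $r$. So for each $j$ the limit $x^{(j)}=\lim_ip^{i-j}\tilde x_i$ exists in $A(R)$. It lifts $x_j$ and satisfies
\begin{equation}\label{divisible}
p^jx^{(j)}=q_A(x,\cdot).
\end{equation}
In particular, $h\mapsto x^{(j)}-h$ identifies the scheme of $p^j$-th roots of $q_A(x,\cdot)$ in the formal group with the fiber of $A[p^j]\to A[p^j]^{\et}$ over $x_j$.

Now let $(A_0,\lambda_0)$ be a $k$-point of $\ms B_1$. After choosing bases, we can identify $\lambda_0:T\to T'$ with the inclusion $L\otimes\bb Z_p\subseteq L'\otimes\bb Z_p$ of lattices in $V_p=V\otimes\bb Q_p$. The polarization lifts to the deformation given by $q$ if and only if $q$ is symmetric on $T\times T$. In terms of $q_{ij}=q(e_i,e_j')$ this reads $q_{ij}^{d_j}=q_{ji}^{d_i}$. Over a reduced ring it is equivalent to $q_{ji}=q_{ij}^{d_j/d_i}$ for $i<j$. Therefore the completed local ring of (an \'etale chart of) $\ms B_1$ and the universal pairing are
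\begin{equation}\label{coordinates}
R=k[[q_{ij}-1:i\leq j]],\qquad q(x,y)=\prod_{i\leq j}q_{ij}^{\beta_{ij}(x,y)}.
\end{equation}

\begin{Lem}\label{smooth}
The stacks $\ms Y_n$ and $\ms B_n$ are smooth over $k$.
\end{Lem}
\begin{proof}
This is standard for $p=0$. For $p>0$, the stack $\ms B_1$ is smooth by \eqref{coordinates}, and so is its \'etale covering $\ms Y_n$. Write $n=p^mn'$. By the description of the torsion given above, applied to the dual, the covering $\ms I_n\to\ms J_n$ is obtained over $R$ by adjoining $p^m$-th roots of all the $q_{ij}$. The reduction of this algebra is the regular ring $R^{1/p^m}$. Since reduction commutes with completion for excellent rings, $\ms B_n$ is smooth.
\end{proof}

\section{The Mordell--Weil group of $\ms X_{\delta,n}$.}\label{sec2}

The aim of this section is to compute the kernel in \eqref{seq}.

\begin{Teo}\label{MW}
The level structure $G_n\to\ms X^\vee(\ms B_n)$ is an isomorphism.
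\end{Teo}

We begin with the torsion subgroup.

\begin{Prop}\label{torsion}
The torsion subgroup of $\ms X^\vee(\ms B_n)$ is $G_n$.
\end{Prop}
\begin{proof}
A section of $\ms X^\vee[N]$ which vanishes at one point is zero. Indeed, its image in $\ms X^\vee[N]^{\et}$ vanishes because $\ms B_n$ is connected, and an infinitesimal group scheme has no non-zero sections over a reduced base. So the $n$-torsion subgroup is $G_n$, and we must show that $H=n\cdot\ms X^\vee(\ms B_n)_{\tors}$ is zero.

Let $E=\Gm/t^{n\bb Z}$ be the Tate curve over $F=k((t))$. The torsion subgroup of $E(F)=F^\times/t^{n\bb Z}$ is generated by $t$ and by the group $\mu(k)$ of roots of unity. It contains $E[n](\overline F)$. Hence $E^g$, with the polarization $\op{diag}(d_1,\dots,d_g)$ and a suitable level structure, is an $F$-point of $\ms B_n$. Restriction to this point embeds $H$ in $\mu(k)^g$. In particular $H$ has no $p$-torsion.

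Let $\ell\neq p$ be a prime. The $\ell$-primary torsion of $\ms X^\vee(\ms B_n)$ is the subgroup of $E^g[\ell^\infty](\overline F)$ fixed by $\pi_1(\ms B_n)=\pi_1(\ms Y_n)$, which is a normal subgroup of $\pi_1(\ms B_1)$. So $H[\ell]$ is stable under $\pi_1(\ms B_1)$. The monodromy group of the $\ell$-torsion over the stack of ordinary elliptic curves is $SL_2(\bb F_\ell)$ \cite{Ig59}, and this stack maps to $\ms B_1$ by taking $g$-th powers. Thus $H[\ell]\subseteq\mu_\ell^g\subseteq E[\ell]^g$ is stable under the diagonal action of $SL_2(\bb F_\ell)$. This forces $H[\ell]=0$.
\end{proof}

It remains to show that every section is torsion. We say that an abelian variety $A$ over a field $K\supseteq k$ has \emph{no constant part} if $\Hom(J_{\overline K},A_{\overline K})=0$ for all abelian varieties $J$ over $k$. An elliptic curve whose $j$-invariant is not in $k$ has no constant part. The same is true for the generic fiber of $\ms X\to\ms Y_n$ (say for $n'\geq3$), because a non-zero homomorphism from $J$ would specialize to a non-zero homomorphism to the power of the Tate curve used above.

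\begin{Lem}\label{constant}
Let $A$ be an abelian variety over $K\supseteq k$ with no constant part, and let $Z$ be an integral variety over $k$. Then every $K$-morphism $Z_K\to A$ is constant.
\end{Lem}
\begin{proof}
On the normalization of an irreducible curve in $Z$, the morphism factors through the Jacobian of the smooth completion, so it is constant. Any two points of $Z(k)$ lie on an irreducible curve, and $Z(k)$ is dense in $Z_K$.
\end{proof}

We now assume $p>0$ and prove the local statement on which the argument rests. By \eqref{coordinates}, $\mathfrak S=\op{Spf}R$ is a formal torus with cocharacter lattice $\Sigma_p=\Sigma\otimes\bb Z_p$. The cocharacter $z\mapsto b(z)$ attached to $b\in\Sigma_p$ is given by $q_{ij}=z^{b(e_i,e_j')}$.

\begin{Lem}\label{dense}
Fix $i$, and let $\Omega$ be a neighborhood of $e_i^*$ in $V_p^*$, so small that $b_v=d_i\,v\otimes v$ lies in $\Sigma_p$ for all $v\in\Omega$. If $f\in R$ and $f(b_v(z))=0$ in $k[[z-1]]$ for all $v\in\Omega$, then $f=0$.
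\end{Lem}
\begin{proof}
Let $c_1,\dots,c_g$ be the numbers $2^0-1,2^1-1,\dots,2^{g-1}-1$, ordered so that $c_i=0$. The sums $c_j+c_l$ with $j\leq l$ are pairwise distinct. For large $N$ the vector $v=\sum_jp^{Nc_j}e_j^*$ lies in $\Omega$. For $a\in\bb Z_p$, the order of vanishing of $z^a-1$ at $z=1$ is $|a|_p^{-1}$. So along $b_v$ the variable $q_{jl}-1$ vanishes to order $|d_l/d_i|_p\,p^{N(c_j+c_l)}$. Call the variables $x_1,x_2,\dots$, in decreasing order of $c_j+c_l$, and call these orders $w_1,w_2,\dots$. Then $w_h/w_{h+1}\to\infty$ as $N\to\infty$.

Suppose that $f\neq0$, and let $x^\mu$ be the lexicographically smallest monomial occurring in $f$. If $x^\nu$ is another monomial of $f$ and $h$ is the first index with $\nu_h\neq\mu_h$, then
$$\sum_rw_r\nu_r-\sum_rw_r\mu_r\ \geq\ w_h-\sum_{r>h}w_r\mu_r.$$
For large $N$ the right-hand side is positive for every $h$. Then $x^\mu$ has strictly smaller order along $b_v$ than all the other monomials of $f$, and $f(b_v(z))\neq0$.
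\end{proof}

Let $\mathfrak T=\Hom(T',\hGm)$. Its cocharacters form a lattice in $V_p^*$. For $0\neq v\in V_p^*$, let $\mathfrak T_v\subseteq\mathfrak T$ be the one-dimensional formal subtorus determined by the line $\bb Q_pv$. The open subgroup $GL(T)\cap GL(T')$ of $GL(V_p)$ acts on $V_p^*$ by $\gamma v=v\circ\gamma^{-1}$. It also acts on $\Sigma_p$, and $\gamma\beta_{ii}=d_i\,\gamma e_i^*\otimes\gamma e_i^*$.

\begin{Prop}\label{linear}
Let $\sigma:\mathfrak S\to\mathfrak T$ be a morphism of formal schemes over $k$. Let $\Gamma\subseteq GL(T)\cap GL(T')$ be a subset whose closure is a neighborhood of the identity. Suppose that for each $\gamma\in\Gamma$ there are morphisms of formal schemes $\sigma_i:\hGm\to\mathfrak T_{\gamma e_i^*}$ such that
\begin{equation}\label{split}
\sigma\Big(\prod_{i=1}^g(\gamma\beta_{ii})(z_i)\Big)=\prod_{i=1}^g\sigma_i(z_i).
\end{equation}
Then $\sigma$ is a homomorphism, and there is $a\in V_p$ such that $\sigma$ acts on cocharacters by $b\mapsto b(a,\cdot)$.
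\end{Prop}
\begin{proof}
All these morphisms preserve the identity, which is the only $k$-point. Setting all variables but one equal to $1$ in \eqref{split}, we find $\sigma_i=\sigma\circ\gamma\beta_{ii}$. Keeping the first two variables, we find
\begin{equation}\label{additive}
\sigma\big(b_1(z_1)b_2(z_2)\big)=\sigma(b_1(z_1))\,\sigma(b_2(z_2))
\end{equation}
for $(b_1,b_2)=(\gamma\beta_{11},\gamma\beta_{22})$. The class of $z^a$ modulo $(z-1)^{p^r}$ depends only on $a$ modulo $p^r$, so \eqref{additive} is a closed condition on $(b_1,b_2)\in\Sigma_p^2$. It therefore holds for all $\gamma$ near the identity. Hence there are neighborhoods $\Omega_1,\Omega_2$ of $e_1^*,e_2^*$ such that it holds for $b_i=d_i\,v_i\otimes v_i$ whenever $(v_1,v_2)\in\Omega_1\times\Omega_2$.

Let $\chi$ be a character of $\mathfrak T$ and consider
$$\Phi(x,x')=\chi\big(\sigma(xx')\sigma(x)^{-1}\sigma(x')^{-1}\big)-1\ \in\ R\,\widehat\otimes_k\,R.$$
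For fixed $v_2\in\Omega_2$, we apply Lemma \ref{dense} to the coefficients of $\Phi(x,b_2(z_2))\in R[[z_2-1]]$, and see that this series is zero. We then apply the lemma to the coefficients of $\Phi$ as a power series in the coordinates of $x$, and obtain $\Phi=0$. So $\sigma$ is a homomorphism.

Let $\sigma_*:\Sigma\otimes\bb Q_p\to V_p^*$ be the induced linear map and put $Q(v)=\sigma_*(v\otimes v)$. Since $\sigma_1$ takes values in $\mathfrak T_{\gamma e_1^*}$, we have $Q(v)\wedge v=0$ for $v\in\Gamma e_1^*$. This set is Zariski dense, so in coordinates $Q_i(v)v_j=Q_j(v)v_i$ identically. As $g\geq2$, each $Q_i$ is divisible by $v_i$, and the linear form $Q_i/v_i$ does not depend on $i$. Write it as $v\mapsto v(a)$ with $a\in V_p$. Then $\sigma_*(b)=b(a,\cdot)$ for the forms $b=v\otimes v$, and these span $\Sigma\otimes\bb Q_p$.
\end{proof}

Next we show that global sections satisfy \eqref{split}. Assume that $k=\Fp$ and $n'\geq3$, and write $Y$ for the smooth variety $\ms Y_n$. Choose an ordinary elliptic curve $E_0$ over $k$, and a point $y_0\in Y$ lying over
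$$(A_0,\lambda_0)=\big(E_0^g,\op{diag}(d_1,\dots,d_g)\big).$$
A generator of $T_pE_0(k)$ gives bases $e_i$ of $T$ and $e_i'$ of $T'$ as in Section \ref{sec1}. The completion of $Y$ at $y_0$ is $\mathfrak S$. By Theorem \ref{ST}(3), a section $s\in\ms X(Y)$ with $s(y_0)=0$ gives a morphism $\widehat s:\mathfrak S\to\mathfrak T$.

Let $U$ be the unitary group over $\bb Q$ whose rational points are the elements $\gamma\in\End(A_0)\otimes\bb Q$ with $\gamma^\vee\lambda_0\gamma=\lambda_0$. Put
$$\Gamma=U(\bb Q)\cap(\End(A_0)\otimes\bb Z_p)^\times.$$
The prime $p$ splits in the imaginary quadratic field $\End(E_0)\otimes\bb Q$, so the action on $V_p$ identifies $U(\bb Q_p)$ with $GL(V_p)$. As we have identified $T\otimes\bb Q$ with $T'\otimes\bb Q$ through $\lambda_0$, the dual $\gamma^\vee$ acts as $\gamma^{-1}$. Hence $\Gamma\subseteq GL(T)\cap GL(T')$. The Cayley transform $\xi\mapsto(1+\xi)(1-\xi)^{-1}$ is a homeomorphism from a neighborhood of $0$ in $\Lie(U)\otimes\bb Q_p$ to a neighborhood of $1$ in $U(\bb Q_p)$, and it preserves rational points. So the closure of $\Gamma$ is a neighborhood of the identity.

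\begin{Lem}\label{products}
Let $s\in\ms X(Y)$ with $s(y_0)=0$. Then $\sigma=\widehat s$ satisfies \eqref{split} for every $\gamma\in\Gamma$.
\end{Lem}
\begin{proof}
Choose an integer $r$ prime to $p$ such that $\psi_0=r\gamma$ is an isogeny. Its kernel is killed by an integer $N$ prime to $p$. Let $C$ be a connected component of the fine moduli curve of ordinary elliptic curves $E$ with a trivialization of $E[Nn]^{\et}$, and let $c\in C$ be a point over $E_0$. On $C^g$ we have the abelian scheme $\mt E=\mt E_1\times\dots\times\mt E_g$, where $\mt E_i$ is the universal curve of the $i$-th factor. It has the polarization $\lambda_{\mt E}=\op{diag}(d_1,\dots,d_g)$, and its fiber at $\mathbf c=(c,\dots,c)$ is $(A_0,\lambda_0)$.

Since $\mt E[N]$ is constant, $\ker\psi_0$ extends to a constant subgroup of $\mt E$. Let $\psi:\mt E\to A$ be the quotient. We identify the fiber $A_{\mathbf c}$ with $A_0$ so that $\psi_{\mathbf c}=\psi_0$. The quasi-isogeny
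$$\lambda_A=r^2(\psi^\vee)^{-1}\lambda_{\mt E}\,\psi^{-1}:A\to A^\vee$$
equals $\lambda_0$ at $\mathbf c$. The homomorphism $N^2\lambda_A$ kills the \'etale group $A[N^2]$ at $\mathbf c$, hence everywhere. So $\lambda_A$ is a homomorphism, and therefore a polarization. It has type $\delta$ because $C^g$ is connected. The group $A^\vee[n]^{\et}$ is a subquotient of $\mt E^\vee[Nn]^{\et}$, so it is constant, and its trivialization at $\mathbf c$ given by $y_0$ extends to $C^g$. We obtain a morphism
$$f:C^g\to Y\qquad\text{with}\quad f(\mathbf c)=y_0,\quad f^*\ms X=A.$$

Let $z_i$ be the Serre--Tate parameter of $\mt E_i$. The completion of $C^g$ at $\mathbf c$ is $\hGm^g$ with coordinates $z_i$, and $q_{\mt E}(x,y)=\prod_iz_i^{\beta_{ii}(x,y)}$. By Theorem \ref{ST}(2),
$$q_A(x,y)=q_{\mt E}(\psi_0^{-1}x,\psi_0^\vee y)=q_{\mt E}(\gamma^{-1}x,\gamma^{-1}y).$$
So the completion of $f$ is the map $(z_i)\mapsto\prod_i(\gamma\beta_{ii})(z_i)$. On formal groups $\psi$ is given by composition with $\psi_0^\vee=r\gamma^{-1}$. It therefore maps the formal group $\mathfrak T_{e_i^*}$ of $\mt E_i$ to $\mathfrak T_{\gamma e_i^*}$.

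Let $\psi':A\to\mt E$ be the isogeny with $\psi\psi'=N$, and write $\psi'(f^*s)=(s_1,\dots,s_g)$ with $s_i\in\mt E_i(C^g)$. The generic elliptic curve over $C$ has no constant part. By Lemma \ref{constant} with $Z=C^{g-1}$, the section $s_i$ is pulled back from the $i$-th factor. It vanishes at $\mathbf c$, so its completion is a morphism to $\mathfrak T_{e_i^*}$ which depends only on $z_i$. Finally, $Nf^*s=\sum_i\psi(s_i)$, and multiplication by $N$ is an automorphism of any formal torus. This gives \eqref{split}.
\end{proof}

\begin{Prop}\label{rankzero}
If $k=\Fp$ and $n'\geq3$, then every section $s\in\ms X(Y)$ is torsion.
\end{Prop}
\begin{proof}
We may replace $s$ with a non-zero multiple. Since $A_0(\Fp)$ is a torsion group, we may assume that $s(y_0)=0$. By Lemma \ref{products} and Proposition \ref{linear}, $\widehat s$ is the homomorphism attached to some $a\in V_p$. After multiplying $s$ by a power of $p$ we have $a\in T$, and then $s=q(a,\cdot)$ in $\ms X(R)$. By \eqref{divisible}, for every $j$ there is $s_j\in\ms X(R)$ with $p^js_j=s$.

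Let $K=k(Y)$ and let $\widehat K$ be the fraction field of $R$. We claim that $\ms X(\widehat K^{\sep})$ has no point of order $p$; this is an instance of an observation of Voloch \cite{Vo95}. Such a point would have non-zero image in $\ms X[p]^{\et}=T/pT$, so it would give a $p$-th root of $q(x,\cdot)$ for some $x\in T\smallsetminus pT$. Choose $i$ such that $e_i^*(x)$ is a unit. By \eqref{coordinates}, this unit is the exponent of $q_{ii}$ in $q(x,e_i')$. So $\partial q(x,e_i')/\partial q_{ii}\neq0$, and $q(x,e_i')$ is not a $p$-th power in $\widehat K^{\sep}$. This proves the claim.

The extension $\widehat K/K$ is separable, because the local ring of $Y$ at $y_0$ is excellent. The point $s_j$ is algebraic over $K$, so it lies in $\ms X(K^{\sep})$. Its Galois conjugates differ from it by $p^j$-torsion points of $\ms X(K^{\sep})$, and these vanish by the claim. Thus $s\in p^j\ms X(K)$ for every $j$. The generic fiber has no constant part, so $\ms X(K)$ is finitely generated by the Lang--N\'eron theorem \cite{Co06}. Hence $s$ is torsion.
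\end{proof}

\begin{proof}[Proof of Theorem \ref{MW}]
By Proposition \ref{torsion} it is enough to prove that $\ms X^\vee(\ms B_n)$ is a torsion group.

Let $p>0$. Replacing $n$ with a multiple, we may assume that $n'\geq3$. We may work with $\ms X$, which is isogenous to $\ms X^\vee$. We may also replace $\ms B_n$ with $\ms Y_n$. Indeed, the function field of $\ms B_n$ is contained in $k(\ms Y_n)^{1/p^m}$ for some $m$, and multiplication by $p^m$ factors through the $m$-th relative Frobenius, so it maps $\ms X(\ms B_n)$ into $\ms X(k(\ms Y_n))=\ms X(\ms Y_n)$. Now $\ms Y_n$ is the base change of the corresponding variety $Y$ over $\Fp$. A section over $Y_k$ is defined over $Y\times Z$ for some integral $\Fp$-variety $Z$ with function field contained in $k$. By Lemma \ref{constant} it is pulled back from $Y$, and it is torsion by Proposition \ref{rankzero}.

Let $p=0$. Let $\ms I$ be the stack over $\bb Z[1/nd_g]$ of polarized abelian schemes $(A,\lambda)$ with $\ker\lambda$ locally isomorphic to $\prod_i(\bb Z/d_i\bb Z)^2$ and with a trivialization of $A^\vee[n]$. It is smooth and of finite type, and $\ms B_n$ is a connected component of $\ms I_k$. Extend $s\in\ms X^\vee(\ms B_n)$ by zero to the other components. It descends to a section over $\ms I_D$ for a finitely generated subring $D\subseteq k$. The geometric fiber of $\ms I_D$ over a closed point of $\op{Spec}D$ is reduced. Its ordinary locus is dense by Theorem \ref{components}, and it is a disjoint union of copies of the stack $\ms B_n$ over the algebraic closure of a finite field. By the case already proved, $ns$ vanishes on all these fibers. Their union is dense in the reduced stack $\ms I_D$, so $ns=0$.
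\end{proof}

\section{Preliminaries on the Picard group of $\ms X_{\delta,n}$.}\label{sec3}

Here $p\geq0$ is arbitrary again. We construct a totally degenerate point of $\ms B_n$ with independent periods, and we use it to determine $P(\ms B_n)$ up to index two.

Let $u_{ij}$, for $i\leq j$, be indeterminates, and let $F=k(u_{ij})((t))$. Put $\tau_{ii}=tu_{ii}$ and $\tau_{ij}=u_{ij}$ for $i<j$. Define bilinear maps $L\times L'\to F^\times$ by
$$\tau(x,y)=\prod_{i\leq j}\tau_{ij}^{\beta_{ij}(x,y)},\qquad \rho(x,y)=\tau(x,y)^n.$$
On $L\times L$ the pairing $\rho$ is symmetric, and its $t$-adic valuation is the positive definite form $n\sum_i\beta_{ii}$. We use the following facts from the theory of degenerations, see \cite[Ch.~III]{FC90} or \cite{BL91}. The rigid analytic quotients
$$A=\Hom(L',\Gm)/\{\rho(x,\cdot):x\in L\},\qquad A^\vee=\Hom(L,\Gm)/\{\rho(\cdot,y):y\in L'\}$$
are dual ordinary abelian varieties over $F$. Restriction from $L'$ to $L$ induces a polarization $\lambda:A\to A^\vee$. The endomorphisms of $A$ are the endomorphisms of the torus which preserve the lattice.

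\begin{Lem}\label{test}
With a suitable level structure, $(A,\lambda)$ is an $F$-point of $\ms B_n$. Moreover $\End(A)=\bb Z$.
\end{Lem}
\begin{proof}
Choosing compatible roots of the $\tau_{ij}$, we extend $\rho$ to a symmetric bilinear map $V\times V\to\overline F^\times$. The kernel of $\lambda$ is an extension of $L'/L$ by $\Hom(L'/L,\Gm)$, and over $\overline F$ it is split by $y\mapsto\rho(y,\cdot)$. So $\lambda$ has type $\delta$. The group $A^\vee[n](\overline F)$ is generated by $\Hom(L,\mu_n(k))$ and by the points $\tau(\cdot,y)$, $y\in L'$, all of which are rational over $F$. So $A$ has a level $n$-structure over $F$, and we can move it into $\ms B_n$ by an element of $\op{Aut}(G_n)$.

An endomorphism of $A$ is given by $\alpha\in\End(L)$ and $\alpha'\in\End(L')$ with $\rho(\alpha x,y)=\rho(x,\alpha'y)$. The $\tau_{ij}$ are multiplicatively independent, so $b(\alpha x,y)=b(x,\alpha'y)$ for all $b\in\Sigma$. In the basis $e_i$ this says that $\alpha^tM=M\alpha'$ for every symmetric matrix $M$. Taking $M=1$ gives $\alpha'=\alpha^t$. This matrix commutes with all symmetric matrices, so it is a scalar.
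\end{proof}

\begin{Prop}\label{exact}
There is an exact sequence
$$0\longrightarrow G_n\longrightarrow P(\ms B_n)\xrightarrow{\ \phi\ }\bb Z\Lambda,$$
and the image of $\phi$ contains $2\Lambda$.
\end{Prop}
\begin{proof}
By rigidity, $\Hom_{\ms B_n}(\ms X,\ms X^\vee)$ embeds in $\Hom(A,A^\vee)$, which is infinite cyclic by Lemma \ref{test}. Since $d_1=1$, the kernel of $\lambda$ does not contain $A[\ell]$ for any prime $\ell$, so $\lambda$ is a generator. The sequence now follows from \eqref{seq} and Theorem \ref{MW}. Finally $\phi_{\mt L_\Lambda}=2\Lambda$ by \cite[Proposition 6.10]{MFK}.
\end{proof}

\section{The universal theta line bundle.}\label{sec4}

The last ingredient for Theorem \ref{thmB} is the following.

\begin{Teo}\label{theta}
The polarization $\Lambda$ over $\ms B_n$ is induced by a line bundle if and only if $nd_2$ is even. In that case it is induced by a symmetric line bundle $\Theta$.
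\end{Teo}

We first draw the consequences. Recall that over any base the symmetric rigidified line bundles inducing a polarization of an abelian scheme $A$ form an fppf torsor under $A^\vee[2]$, see \cite[\S3]{PR11}.

\begin{proof}[Proof of Theorem \ref{thmB}]
For $\ms U=\ms B_n$ the statement follows from Proposition \ref{exact} and Theorem \ref{theta}. For general $\ms U$, as $\ms B_n$ is smooth, restriction gives inclusions
$$P(\ms A_{\delta,n})\subseteq P(\ms U)\subseteq P(\ms U\cap\ms B_n)=P(\ms B_n).$$
So it suffices to extend the generators of $P(\ms B_n)$ to $\ms A_{\delta,n}$. The bundle $\mt L_\Lambda$ is defined everywhere. The elements of $G_n$ are sections of $\ms X^\vee[n]$, and $\Theta$ is a section of a torsor under $\ms X^\vee[2]$. Both are finite over the normal stack $\ms A_{\delta,n}$, so these sections extend.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
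The first two assertions follow from Theorem \ref{thmB} by passing to the limit over $\ms U$. For $n\mid N$, the function field of $\ms B_N$ is $K_N=K(X^\vee[N](\overline K))$. A $K$-isogeny $X^\vee\to X$ is surjective on geometric torsion points, so $K(X(\overline K)_{\tors})\subseteq\bigcup_NK_N$. By Theorem \ref{MW} the group $X^\vee(K_N)$ is finite, and hence so is $X(K_N)$.
\end{proof}

We turn to Theorem \ref{theta}. For a polarized abelian scheme $(A,\lambda)$, let $\mathbf e:A[2]\times A[2]\to\mu_2$ be the alternating pairing obtained from $\lambda$ and the Weil pairing.

\begin{Def}
A \emph{theta characteristic} of $(A,\lambda)$ is a morphism of schemes $c:A[2]\to\mu_2$ over the base such that $c(x+y)=c(x)c(y)\mathbf e(x,y)$.
\end{Def}

\begin{Lem}\label{forms}
Over any base, the symmetric rigidified line bundles inducing $\lambda$ correspond bijectively to the theta characteristics, compatibly with base change.
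\end{Lem}
\begin{proof}
Mumford \cite{Mu66} attaches to a symmetric line bundle $\mt L$ a map $A[2]\to\mu_2$. By \cite[\S3]{PR11} this construction works over any base, is multiplicative in $\mt L$, gives a theta characteristic when $\phi_{\mt L}=\lambda$, and restricts to the Weil isomorphism $A^\vee[2]\cong\Hom(A[2],\mu_2)$. Two theta characteristics differ by a unique homomorphism $A[2]\to\mu_2$. So we have a morphism of $A^\vee[2]$-torsors, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
$(\Leftarrow)$ By Lemma \ref{forms} we have to find a theta characteristic over $\ms B_n$. There are four cases; the first three follow the criteria of \cite[\S3]{PR11}.

\emph{Case $p\neq2$, $n$ even.} The group $\ms X[2]$ and the pairing $\mathbf e$ are constant, and every alternating form over $\bb F_2$ comes from a quadratic form.

\emph{Case $p\neq2$, $d_2$ even.} Only $d_1$ is odd, so the radical of $\mathbf e$ has index $4$ in $\ms X[2]$. We take $c=1$ on the radical and $c=-1$ on its complement.

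When $p=2$ we use two remarks. The pairing $\mathbf e$ is trivial on $\ms X[2]^0\times\ms X[2]^0$, because the Cartier dual of the connected group $\ms X[2]^0$ is \'etale. Also, any pairing of two finite \'etale groups over $\ms B_n$ with values in $\mu_2$ is trivial, because $\ms B_n$ is reduced.

\emph{Case $p=2$, $n$ even.} The level structure splits the connected-\'etale sequence of $\ms X^\vee[2]$. By duality $\ms X[2]=\ms X[2]^0\oplus H$ with $H$ \'etale. Both summands are isotropic, so $c(x+h)=\mathbf e(x,h)$, for $x\in\ms X[2]^0$ and $h\in H$, is a theta characteristic.

\emph{Case $p=2$, $d_2$ even.} The map $\ms X[2]^{\et}\to\ms X^\vee[2]^{\et}$ induced by $\Lambda$ has rank one. The inverse image $H\subseteq\ms X[2]$ of its kernel is an open and closed subgroup of index two. It is orthogonal to $\ms X[2]^0$, so the restriction of $\mathbf e$ to $H$ factors through $H^{\et}$ and is trivial. Let $H'$ be the other coset. Put $c=1$ on $H'$. For $x\in H$ put $c(x)=\mathbf e(x,y)$, where $y$ is an fppf local section of $H'$; this does not depend on $y$. The required identity is clear for $x,y\in H$. For $x\in H$ and $y\in H'$ it reads $1=\mathbf e(x,y)^2$. For $x,y\in H'$ it reads $\mathbf e(x+y,y)=\mathbf e(x,y)$. So it always holds.

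$(\Rightarrow)$ Suppose that $n$ is odd and that $\mt L\in P(\ms B_n)$ induces $\Lambda$. We must show that $d_2$ is even. By Theorem \ref{MW}, the class of $[-1]^*\mt L\otimes\mt L^{-1}$ lies in the group $G_n$ of odd order, so it equals $\mt M^2$ for some $\mt M\in G_n$. Then $\mt L\otimes\mt M$ is symmetric. By Lemma \ref{forms}, the abelian variety $(A,\lambda)$ over $F$ constructed in Section \ref{sec3} has a theta characteristic $c$.

The uniformization gives an exact sequence
$$0\to\Hom(L',\mu_2)\to A[2]\to L/2L\to0.$$
The fiber over the class of $x\in L$ is the torsor $W_x=\{h\in\Hom(L',\Gm):h^2=\rho(x,\cdot)\}$, and $\mathbf e(h,\zeta)=\zeta(x)$ for $h\in W_x$ and $\zeta\in\Hom(L',\mu_2)$, see \cite[III.7]{FC90}. In particular $\Hom(L',\mu_2)$ is isotropic. So $c$ restricts to a character of it, and $c(\zeta)=\zeta(\epsilon)$ for some $\epsilon\in L'$. It follows that
$$c(h\zeta)=c(h)\,\zeta(\epsilon+x)\qquad\text{for } h\in W_x.$$
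Hence the function $h\mapsto c(h)\,h(\epsilon+x)$ on $W_x$ is invariant under $\Hom(L',\mu_2)$, and it descends to an element of $F^\times$. The square of this element is $\rho(x,\epsilon+x)$.

The leading coefficient of the Laurent series $\rho(x,\epsilon+x)$ is the monomial $\prod u_{ij}^{n\beta_{ij}(x,\epsilon+x)}$, which is thus a square in $k(u_{ij})$. Since $n$ is odd, $\beta_{ij}(x,\epsilon+x)$ is even for all $x\in L$ and all $i\leq j$. But
$$\beta_{12}(e_1,\epsilon+e_1)=d_2\,e_2^*(\epsilon),\qquad\beta_{22}(e_2,\epsilon+e_2)=d_2\,e_2^*(\epsilon)+d_2.$$
Therefore $d_2$ is even.
\end{proof}

\section{The Picard group of $\ms X_{g,n}$ over an arbitrary base.}\label{sec5}

To pass from fields to arbitrary schemes we have to exclude infinitesimal sections. The argument plays an ordinary fiber against a fiber of $p$-rank zero, as in R\"ossler's work \cite{Ro15} on the positivity of Hodge bundles.

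\begin{Prop}\label{lie}
Let $\kappa$ be a finite field over $\bb Z[1/n,\zeta_n]$. Then the vector bundle $\Lie\ms X_{g,n}$ has no non-zero sections over $\ms A_{g,n}\otimes\kappa$.
\end{Prop}
\begin{proof}
We may replace $\kappa$ with $\Fp$, and $n$ with a multiple which is at least $3$ and prime to $p$. Then $M=\ms A_{g,n}\otimes\Fp$ is a smooth variety. It has a normal projective compactification with boundary of codimension $g\geq2$ \cite[V.2.5]{FC90}. Hence $\mathfrak g=H^0(M,\Lie\ms X_{g,n})$ is finite dimensional.

The $p$-th power operation $v\mapsto v^{[p]}$ on the commutative Lie algebra $\Lie\ms X_{g,n}$ is additive and satisfies $(fv)^{[p]}=f^pv^{[p]}$. It is injective on the ordinary fibers, which are dense, so it is injective on $\mathfrak g$. A finite dimensional vector space over $\Fp$ with an injective $p$-linear endomorphism is spanned by its fixed vectors. So it suffices to show that $v=v^{[p]}$ implies $v=0$.

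Let $x\in M$ be a point whose fiber is a product of supersingular elliptic curves. The operation is zero on this fiber, so $v$ vanishes at $x$. If $v$ vanishes to order at least $r$ at $x$, then $v=v^{[p]}$ vanishes to order at least $pr$. Thus $v$ vanishes to infinite order at $x$, and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\ms A=\ms A_{g,n}\times S$. It is smooth over $S$ with geometrically connected fibers, so it is connected. Let $\mt L\in P(\ms A)$. By Theorem \ref{thmB}, over a geometric point of $S$ we have $\phi_{\mt L}=j\Lambda$ for an integer $j$, which is even if $n$ is odd. By rigidity this equality holds over all of $\ms A$. The value $j=2$ is attained by $\mt L_\Lambda$. If $n$ is even, then $2$ is invertible on $S$ and the group $\ms X[2]$ with its pairing is constant, so Lemma \ref{forms} gives a symmetric line bundle $\Theta$ with $j=1$.

By \eqref{seq} and the isomorphism $\ms X\cong\ms X^\vee$, it remains to show that every $s\in\ms X(\ms A)$ satisfies $ns=0$, for then $s$ is a section of the constant group $\ms X[n]=(\bb Z/n\bb Z)^{2g}$. This assertion is local on $S$, and $\ms A_{g,n}$ is of finite presentation. So we may assume that $S=\op{Spec}D$ with $D$ finitely generated over $\bb Z$.

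Let $\mathfrak m$ be a maximal ideal of $D$; its residue field $\kappa$ is finite. By Theorem \ref{thmB}, $ns$ vanishes modulo $\mathfrak m$. If it vanishes modulo $\mathfrak m^r$, then, by flatness of $\ms A$ over $D$, its reduction modulo $\mathfrak m^{r+1}$ is an element of
$$H^0(\ms A_{g,n}\otimes\kappa,\Lie\ms X_{g,n})\otimes_\kappa\mathfrak m^r/\mathfrak m^{r+1}.$$
This group is zero by Proposition \ref{lie}. So $ns$ vanishes modulo every power of every maximal ideal of $D$. Each closed point of a finite type atlas of $\ms A$ lies over a maximal ideal of $D$. By Krull's intersection theorem $ns$ vanishes on the local ring of each such point, and hence $ns=0$.
\end{proof}

\begin{thebibliography}{MFK94}

\bibitem[AC87]{AC87} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem[BL91]{BL91} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991), 653--698.

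\bibitem[Ch95]{Ch95} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995), 439--479.

\bibitem[Ch08]{Ch08} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. 12 (2008), 193--202.

\bibitem[CO09]{CO09} C.-L. Chai and F. Oort, \emph{Moduli of abelian varieties and $p$-divisible groups}, in: Arithmetic Geometry, Clay Math. Proc. 8, Amer. Math. Soc., 2009.

\bibitem[Co06]{Co06} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. 52 (2006), 37--108.

\bibitem[dJ93]{dJ93} A. J. de Jong, \emph{The moduli spaces of polarized abelian varieties}, Math. Ann. 295 (1993), 485--503.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[FP16]{FP} R. Fringuelli and R. Pirisi, \emph{The Picard group of the universal abelian variety and the Franchetta conjecture for abelian varieties}, arXiv:1603.09190.

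\bibitem[Ig59]{Ig59} J. Igusa, \emph{Fibre systems of Jacobian varieties III}, Amer. J. Math. 81 (1959), 453--476.

\bibitem[Ka81]{Ka81} N. Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[Ko91]{Ko91} A. Kouvidakis, \emph{The Picard group of the universal Picard varieties over the moduli space of curves}, J. Differential Geom. 34 (1991), 839--850.

\bibitem[La25]{La25} J. Laga, \emph{Polarizations, torsors and theta groups}, arXiv:2510.24678.

\bibitem[Me87]{Me87} N. Mestrano, \emph{Conjecture de Franchetta forte}, Invent. Math. 87 (1987), 365--376.

\bibitem[MT93]{MT93} N. Mok and W.-K. To, \emph{Eigensections on Kuga families of abelian varieties, and finiteness of their Mordell--Weil groups}, J. Reine Angew. Math. 444 (1993), 29--78.

\bibitem[Mu66]{Mu66} D. Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. 1 (1966), 287--354.

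\bibitem[MFK94]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[NO80]{NO80} P. Norman and F. Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980), 413--439.

\bibitem[PR11]{PR11} B. Poonen and E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011), 1305--1318.

\bibitem[Pu12]{Pu12} A. Putman, \emph{The Picard group of the moduli space of curves with level structures}, Duke Math. J. 161 (2012), 623--674.

\bibitem[R\"o15]{Ro15} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic}, Comment. Math. Helv. 90 (2015), 23--32.

\bibitem[Sc03]{Sc03} S. Schr\"oer, \emph{The strong Franchetta conjecture in arbitrary characteristics}, Internat. J. Math. 14 (2003), 371--396.

\bibitem[Sh72]{Sh72} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

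\bibitem[Sh73]{Sh73} T. Shioda, \emph{On rational points of the generic elliptic curve with level $N$ structure over the field of modular functions of level $N$}, J. Math. Soc. Japan 25 (1973), 144--157.

\bibitem[Sh75]{Sh75} T. Shioda, \emph{Algebraic cycles on certain K3 surfaces in characteristic $p$}, in: Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 357--364.

\bibitem[Si85]{Si85} A. Silverberg, \emph{Mordell--Weil groups of generic abelian varieties}, Invent. Math. 81 (1985), 71--106.

\bibitem[Vo95]{Vo95} J. F. Voloch, \emph{Diophantine approximation on abelian varieties in characteristic $p$}, Amer. J. Math. 117 (1995), 1089--1095.

\end{thebibliography}
\end{document}
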